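\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\der}{\mathrm{d}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\FT}{\mathrm{FT}}

\begin{document}

\title[A direct proof of non-K\"ahler SYZ]{A direct proof of semi-flat non-K\"ahler SYZ mirror symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lau, Tseng and Yau that Fourier-Mukai transform exchanges semi-flat supersymmetric $SU(n)$ systems of Type IIA and Type IIB, together with their Ramond-Ramond fluxes. Both systems are expressed by the same $n$ one-forms on the base. The proof needs neither the inversion formula for the transform nor its compatibility with the differentials.
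\end{abstract}

\maketitle

\section{Introduction}

According to Strominger, Yau and Zaslow \cite{SYZ}, mirror Calabi-Yau manifolds should be fibered by dual tori over a common base. When there are no singular fibers, the duality is realized by a fiberwise Fourier-Mukai transform \cite{LYZ,Leung,CL}. Lau, Tseng and Yau \cite{LTY} carried this picture over to the non-K\"ahler geometries that arise in Type II string theory with Ramond-Ramond (RR) flux \cite{GMPT,TY}. Their result underlies the constructions of mirror solvmanifolds in \cite{BV,CGKM}, where it is quoted from \cite{LTY}. The purpose of this paper is to prove it more simply.

\begin{theorem}[Lau-Tseng-Yau; see Theorem \ref{thm:main2}]\label{thm:main}
On dual torus bundles, Fourier-Mukai transform matches semi-flat supersymmetric $SU(n)$ structures of Type IIA with those of Type IIB. It carries the Type IIA flux to a constant multiple of the Type IIB flux.
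\end{theorem}

The proof in \cite{LTY} computes the transform of a general monomial, with its permutation signs, and obtains an inversion formula \cite[Proposition 4.4]{LTY}. A long multi-index calculation then shows that the transform takes $(\bar\partial,\partial)$ to a multiple of $(\der,\der^\Lambda)$ \cite[Theorem 4.5]{LTY}. The supersymmetry equations and the fluxes are transported through this isomorphism of double complexes.

We omit all of these steps. Both structures are built from the same one-forms $\mu_1,\dots,\mu_n$ on the base, and they can be compared there. The two supersymmetry equations both say that every product of $n-1$ of the $\mu_j$ is closed. The two fluxes both have as coefficients the two-forms $\partial_k\,\der(F\mu_j)$, where $F$ is the conformal factor. The transform has to be evaluated only on one exponential and on constant fiber forms of degree $n-2$. Beyond exterior algebra, the proof uses only Cartan's formula. It also gives the constant in the flux identity, with its sign.

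The definitions below are those of \cite{LTY}. So are the product formula \eqref{eq:Omega}, whose K\"ahler version goes back to \cite{Leung}, and the linear algebra behind part (1) of Theorem \ref{thm:main2}. What is different here is the proof of parts (2) and (3). The closest calculation that we know is by Fei and Phong \cite[Section 2]{FP}, who evaluate $\der\Lambda\der$ directly, for Hessian metrics and $n=3$, to compare the Type IIA and IIB flows. The balanced condition on the tangent bundle of an affine manifold was expressed on the base by Boucetta \cite{Boucetta}. A general framework for transporting operators under T-duality is provided by generalized geometry \cite{BB,CG}; it is not used here. We do not reprove the isomorphism of double complexes, which is still needed for the cohomological results of \cite{LTY}.

\section{The supersymmetric systems}

This section recalls the two systems. Throughout we write
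\[
\epsilon=(-1)^{n(n-1)/2},
\]
so that for one-forms $a_j,b_j$ we have $\prod_{j=1}^n(a_j\wedge b_j)=\epsilon\,a_1\wedge\dots\wedge a_n\wedge b_1\wedge\dots\wedge b_n$.

\begin{defn}
An \emph{$SU(n)$ structure} on a $2n$-manifold is a pair $(\omega,\Omega)$ of the following kind. The complex $n$-form $\Omega$ is locally a product $\zeta_1\wedge\dots\wedge\zeta_n$ of one-forms, and $\Omega\wedge\bar\Omega$ is nowhere zero. The real two-form $\omega$ is a positive $(1,1)$-form for the almost complex structure $J$ in which the $\zeta_j$ have type $(1,0)$. The \emph{conformal factor} $F$ is defined by
\[
\Omega\wedge\bar\Omega=\bi^nF\,\frac{\omega^n}{n!}.
\]
\end{defn}

Note that $\omega\wedge\Omega=0$ for reasons of type. The standard local model is as follows. Let $a_1,\dots,a_n,b_1,\dots,b_n$ be a real coframe, put $\zeta_j=a_j+\bi b_j$, and let $h$ be a real symmetric matrix. The pair
\begin{equation}\label{eq:model}
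\sum_{j,k}h_{jk}\,a_j\wedge b_k=\frac{\bi}{2}\sum_{j,k}h_{jk}\,\zeta_j\wedge\bar\zeta_k,
\qquad \pm\,\zeta_1\wedge\dots\wedge\zeta_n
\end{equation}
is an $SU(n)$ structure exactly when $h$ is positive definite. Its metric is then $\sum h_{jk}(a_ja_k+b_jb_k)$. Comparing $\epsilon\prod\zeta_j\wedge\bar\zeta_j$ with $(\bi/2)^n\det h\,\prod\zeta_j\wedge\bar\zeta_j$ shows that its conformal factor is $\epsilon(-2)^n/\det h$.

A \emph{special real polarization} is an integrable Lagrangian distribution $V$ on which $\Omega$ restricts to a volume form of constant phase. (In \cite{LTY} it need only be defined on a dense open set; ours will be defined everywhere.) Let $\pi^{p,q}$ be the projection to forms of degree $p$ along $V$ and degree $q$ along $V^\perp$. Let $\Lambda$ be the dual Lefschetz operator, and put $\der^\Lambda=\der\Lambda-\Lambda\der$.

\begin{defn}
An $SU(n)$ structure with a special real polarization is \emph{supersymmetric of Type IIA} if $\omega$, $\pi^{n,0}\Omega$ and $\pi^{1,n-1}\Omega$ are closed. Its flux is
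\[
\rho_A=-\bi\,\der\der^\Lambda\bigl(F\,(\pi^{n-1,1}\Omega+\pi^{0,n}\Omega)\bigr).
\]
An $SU(n)$ structure is \emph{supersymmetric of Type IIB} if $\Omega$ and $\omega^{n-1}$ are closed. Its flux is
\[
\rho_B=2\bi\,\partial\bar\partial\,(F^{-1}\omega).
\]
\end{defn}

\section{SYZ and Fourier-Mukai transform}

Let $(X,\omega)\to B$ be a Lagrangian torus bundle with action-angle coordinates $(r_j,\theta_j)$, and let $\check X\to B$ be the dual bundle with fiber coordinates $\check\theta_j$. We assume that the transitions of the $r_j$ lie in $SL(n,\Z)\ltimes\R^n$, and that those of the $\theta_j$ are affine, so that the transform below is globally defined. The complex coordinates on $\check X$ are $z_j=\check\theta_j+\bi r_j$, and
\[
\omega=\sum_j\der\theta_j\wedge\der r_j,\qquad
\check\Omega=\der z_1\wedge\dots\wedge\der z_n,\qquad
\Lambda=\sum_k\iota_{\partial/\partial r_k}\,\iota_k ,
\]
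where $\iota_k$ is contraction with $\partial/\partial\theta_k$. The polarization $V$ on $X$ is the tangent distribution of the fibers.

A form is \emph{invariant} if its coefficients depend only on $r$. We write $\partial_k$ for differentiation of these coefficients in $r_k$. As in \cite[Definition 4.1]{LTY}, an $SU(n)$ structure on a torus bundle is \emph{semi-flat} if its two forms are invariant and the fibers are Lagrangian.

Put $\Theta=\der\theta_1\wedge\dots\wedge\der\theta_n$. Integration over the fiber $T$ of $X$ is normalized by $\int_T\Theta\wedge\alpha=\alpha$ for invariant $\alpha$ containing no $\der\theta_j$, and it kills terms with fewer than $n$ factors $\der\theta_j$. The same convention applies to the fiber $\check T$ of $\check X$.

\begin{defn}
The \emph{polarization switch} $\cP$ is the automorphism of the algebra of invariant forms on $\check X$ that fixes functions and sends $\der z_j\mapsto\der\check\theta_j$ and $\der\bar z_j\mapsto\der r_j$. Let $K=\sum_j\der\check\theta_j\wedge\der\theta_j$ on $X\times_B\check X$. The \emph{Fourier-Mukai transforms} of invariant forms $\check\phi$ on $\check X$ and $\phi$ on $X$ are
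\[
\FT\,\check\phi=\int_{\check T}\cP\check\phi\wedge e^{K},\qquad
\FT\,\phi=\cP^{-1}\int_T\phi\wedge e^{-K}.
\]
\end{defn}

\section{SYZ between the Type IIA and Type IIB systems}

We now prove \cite[Theorem 5.1]{LTY}. Quantities on $\check X$ carry a check.

\begin{theorem}[Detailed version of Theorem \ref{thm:main}]\label{thm:main2}
Let $\check\omega$ be an invariant real $(1,1)$-form on $\check X$, and put $\Omega=\FT\,e^{2\check\omega}$.
\begin{enumerate}
\item $(X,\omega,\Omega)$ is an $SU(n)$ structure if and only if $(\check X,\check\omega,\check\Omega)$ is a semi-flat $SU(n)$ structure. In that case $\check F=2^{2n}F^{-1}$.
\item For such a pair, $(X,\omega,\Omega)$ is supersymmetric of Type IIA if and only if $(\check X,\check\omega,\check\Omega)$ is supersymmetric of Type IIB.
\item For such a pair, $\FT\,\rho_A=-\epsilon\,2^{2n+2}\,\check\rho_B$.
\end{enumerate}
\end{theorem}

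\begin{proof}
All the assertions are local on $B$. Write $\check\omega=\frac{\bi}{2}\sum\mu_{jk}(r)\,\der z_j\wedge\der\bar z_k$ with $\mu$ Hermitian, and put
\[
\mu_j=\sum_k\mu_{jk}\,\der r_k,\qquad \eta_j=\der\theta_j+\bi\mu_j .
\]
Then $\cP(2\check\omega)=\bi\sum\der\check\theta_j\wedge\mu_j$, so $\cP(2\check\omega)+K=\sum\der\check\theta_j\wedge\eta_j$ and
\begin{equation}\label{eq:Omega}
\Omega=\int_{\check T}\prod_j\bigl(1+\der\check\theta_j\wedge\eta_j\bigr)=\epsilon\,\eta_1\wedge\dots\wedge\eta_n .
\end{equation}

\smallskip
\emph{(1) The structures.}
Either condition forces $\mu$ to be symmetric, and hence real. On $\check X$, this is because $\check\omega$ restricts to $\frac{\bi}{2}\sum\mu_{jk}\,\der\check\theta_j\wedge\der\check\theta_k$ on a fiber. On $X$, it is because $\eta_j\wedge\Omega=0$ gives $\omega\wedge\Omega=-\bi\sum\mu_j\wedge\der r_j\wedge\Omega$, and the terms containing $\Theta$ vanish only if $\sum\mu_j\wedge\der r_j=0$. Either condition also forces $\det\mu\neq0$, since otherwise $\check\omega^n$ and $\Omega\wedge\bar\Omega$ both vanish.

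So let $\mu$ be real, symmetric and invertible. The fibers of $\check X$ are then Lagrangian, and
\[
\check\omega=\sum_{j,k}\mu_{jk}\,\der\check\theta_j\wedge\der r_k,\qquad
\omega=\sum_{j,k}(\mu^{-1})_{jk}\,\der\theta_j\wedge\mu_k .
\]
Thus the two pairs are the model \eqref{eq:model}, with $(\zeta,h)=(\der z,\mu)$ and $(\zeta,h)=(\eta,\mu^{-1})$ respectively. Each is an $SU(n)$ structure exactly when $\mu$ is positive definite. Their conformal factors are $\check F=\epsilon(-2)^n/\det\mu$ and $F=\epsilon(-2)^n\det\mu$, with product $2^{2n}$.

\smallskip
\emph{(2) Supersymmetry.}
The polarization is special because $\Omega|_V=\epsilon\Theta$. By the model, $V^\perp$ is spanned by the $\partial/\partial r_j$, so $\pi^{p,q}$ selects the terms with $p$ factors $\der\theta$ and $q$ factors $\der r$. The forms $\omega$, $\check\Omega$ and $\pi^{n,0}\Omega=\epsilon\Theta$ are closed. For the remaining two, let $\sigma_j=\bigwedge_{k\neq j}\mu_k$. Expanding \eqref{eq:Omega} and the power of $\check\omega=\sum\der\check\theta_j\wedge\mu_j$ gives
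\[
\pi^{1,n-1}\Omega=\bi^{\,n-1}\sum_j\pm\,\der\theta_j\wedge\sigma_j,\qquad
\check\omega^{n-1}=(n-1)!\sum_j\pm\Bigl(\bigwedge_{k\neq j}\der\check\theta_k\Bigr)\wedge\sigma_j .
\]
The $\sigma_j$ are forms on the base, and in each sum they multiply distinct constant fiber monomials. Hence each sum is closed if and only if $\der\sigma_1=\dots=\der\sigma_n=0$.

\smallskip
\emph{(3) The fluxes.}
Put $\beta_j=\der(F\mu_j)$, a closed two-form on the base. On $X$ we have $\der\der^\Lambda=-\der\Lambda\der$. The form $F\pi^{0,n}\Omega$ has top degree on the base, so it is closed and does not contribute. By \eqref{eq:Omega}, $\pi^{n-1,1}\Omega=\epsilon\,\bi\sum\mu_j\wedge\iota_j\Theta$. Therefore
\begin{equation}\label{eq:A}
\rho_A=-\epsilon\,\der\Lambda\sum_j\beta_j\wedge\iota_j\Theta
=-\epsilon\sum_{j,k}\partial_k\beta_j\wedge\iota_k\iota_j\Theta,
\end{equation}
where the last step is Cartan's formula $\der\,\iota_{\partial/\partial r_k}\beta_j=\partial_k\beta_j$.

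On invariant forms on $\check X$ we have $\partial=-\frac{\bi}{2}\sum\der z_k\wedge\partial_k$ and $\bar\partial=\frac{\bi}{2}\sum\der\bar z_k\wedge\partial_k$. Hence $\cP\partial\bar\partial=\frac14\sum\der\check\theta_k\wedge\partial_k\,\der\,\cP$. By (1), $\cP(2\check F^{-1}\check\omega)=2^{-2n}\,\bi\sum\der\check\theta_j\wedge F\mu_j$, and so
\begin{equation}\label{eq:B}
\cP\check\rho_B=2^{-2n-2}\sum_{j,k}\partial_k\beta_j\wedge\der\check\theta_k\wedge\der\check\theta_j .
\end{equation}

It remains to transform $\iota_k\iota_j\Theta$ for $j\neq k$. The only term of $e^{-K}$ that contributes is the one supplying the two missing factors, namely $\der\theta_j\wedge\der\theta_k\wedge\der\check\theta_k\wedge\der\check\theta_j$. Since $\der\theta_j\wedge\der\theta_k\wedge\iota_k\iota_j\Theta=\Theta$, we get
\[
\int_T\iota_k\iota_j\Theta\wedge e^{-K}=\der\check\theta_k\wedge\der\check\theta_j .
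\]
Comparing \eqref{eq:A} with \eqref{eq:B} now gives $\FT\,\rho_A=-\epsilon\,2^{2n+2}\check\rho_B$.
\end{proof}

\begin{remark}
The word ``semi-flat'' in (1) makes explicit a standing convention of \cite[Section 3]{LTY}, where $\mu$ is taken to be symmetric. The statement of \cite[Theorem 5.1]{LTY} does not repeat it, but it cannot be dropped, because reality of $\check\omega$ only makes $\mu$ Hermitian. For example, $\mu=\left(\begin{smallmatrix}2&\bi\\-\bi&2\end{smallmatrix}\right)$ over $B=\R^2/\Z^2$ gives a flat K\"ahler metric on $\check X$, while $\omega\wedge\Omega\neq0$.
\end{remark}

Theorem \ref{thm:main2}, like the original, starts from a form on $\check X$. The following complement is not used in its proof. It shows that no Type IIA structure is missed.

\begin{prop}
Let $B$ be connected, and let $(X,\omega,\Omega)$ be semi-flat and supersymmetric of Type IIA for the polarization $V$. Then, in suitable angle coordinates, $\Omega=c\,\FT\,e^{2\check\omega}$ for a constant $c\neq0$ and an invariant real $(1,1)$-form $\check\omega$.
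\end{prop}

\begin{proof}
The distribution $V^\perp=JV$ is invariant and Lagrangian. It is the common kernel of forms $\vartheta_j=\der\theta_j+a_j$, with $a_j$ real one-forms on the base. The real forms $\mu_j=-\vartheta_j\circ J$ also come from the base, and $\vartheta_j+\bi\mu_j$ has type $(1,0)$. Thus $\Omega=\epsilon\,c\bigwedge_j(\vartheta_j+\bi\mu_j)$ for a nowhere zero function $c(r)$.

Since $\pi^{n,0}\Omega=\epsilon\,c\bigwedge_j\vartheta_j$ is closed, sorting its differential by monomials in the $\vartheta_j$ gives $\der c=0$ and $\der a_j=0$. So locally $\vartheta_j=\der\theta_j'$. The base form $\omega-\sum\vartheta_j\wedge\der r_j$ vanishes on $V^\perp$, hence is zero, and the $\theta'_j$ are angle coordinates.

Under a change of chart the $\vartheta_j$ and the $\mu_j$ transform by the constant matrix dual to that of the $\der r_j$. Therefore the $\theta_j'$ have affine transitions, and $c$ and $\check\omega=\frac{\bi}{2}\sum\mu_{jk}\,\der z_j\wedge\der\bar z_k$ are globally defined. By \eqref{eq:Omega}, $\Omega=c\,\FT\,e^{2\check\omega}$. Finally, $\omega\wedge\Omega=0$ makes the real matrix $\mu$ symmetric, as above, so $\check\omega$ is real.
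\end{proof}

The factor $c$ does not affect the Type IIA equations, and it multiplies $\rho_A$ by the constant $c|c|^2$.

\section{A nilmanifold}

We illustrate the formulas with the example of \cite[Section 7.1]{LTY}. Here $B$ is the three-dimensional Heisenberg nilmanifold, with metric $\der r_1^2+\der r_2^2+(\der r_3-r_1\der r_2)^2$. Thus
\[
\mu_1=\der r_1,\qquad \mu_2=(1+r_1^2)\,\der r_2-r_1\der r_3,\qquad \mu_3=\der r_3-r_1\der r_2,
\]
and $F=\check F=8$. The products $\mu_2\wedge\mu_3=\der r_2\wedge\der r_3$, $\mu_1\wedge\mu_2$ and $\mu_1\wedge\mu_3$ are closed, so both structures are supersymmetric. The only nonzero $\partial_k\beta_j$ is $\partial_1\beta_2=16\,\der r_1\wedge\der r_2$. Equations \eqref{eq:A} and \eqref{eq:B} give
\[
\rho_A=-16\,\der r_1\wedge\der r_2\wedge\der\theta_3,\qquad
\check\rho_B=\tfrac1{16}\,\der z_1\wedge\der z_2\wedge\der\bar z_1\wedge\der\bar z_2,
\]
and $\FT\,\rho_A=2^8\check\rho_B$. These are the fluxes found, up to constants, in \cite{LTY}.

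\end{document}
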